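# Geon black holes and late-time measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hartle-Hawking-Israel vacuum of a geon black hole contains non-thermal correlations, which have been understood to disappear for an exterior observer who starts late enough. We prove that this holds for experiments of fixed duration, and fails completely when the duration is unrestricted. For a scalar field of any mass on the asymptotically (locally) flat Gibbons-Wiltshire geons in $D\ge4$ dimensions, the vacua of different geons and of the two-exterior hole are mutually disjoint on the algebra of any static laboratory, however small, after any starting time, however late. A single run can therefore discriminate between the geometries behind the horizons with arbitrarily small error probability. For a massless field on the $\mathbb{RP}^3$ geon, the effect comes from a correlation that decays with the multipole number $l$ only as $(\log l)^{-2}$.

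## 1. Introduction

Topological geons, in Sorkin's sense [1], include eternal black holes that have only one exterior. The simplest is the $\mathbb{RP}^3$ geon, a $\mathbb Z_2$ quotient of Kruskal whose topology is shielded from classical probes by the horizons [2]. Similar quotients exist with charge and in higher dimensions [3].

Louko and Marolf [4] found that the Hartle-Hawking-Israel (HHI) vacuum on the $\mathbb{RP}^3$ geon correlates early exterior quanta with late ones. The picture that emerged, reviewed by Louko [5, 6], is that the hidden geometry is visible at intermediate times, while a late observer cannot tell the geon vacuum from a thermal state.

Subsequent work has computed perturbative detector responses. The signal on the $\mathbb{RP}^3$ geon is largest near the moment of time symmetry [7]. On the three-dimensional geon there are signals that persist to late times, but they require the detector to have interacted with the field also at early times [8–10].

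We consider an observer who does nothing before a time $T$, has one copy of the black hole, and may make any measurement in a small static laboratory. We show that for every $T$ this observer can identify the geon with arbitrarily high confidence. The observer can also discriminate between different quotient maps, moments of time symmetry and twists of the field. Thermality survives when the duration of the experiment is fixed, and we prove that it then holds uniformly over all observables.

Several of the tools are known. Lemma 1 below is a case of the timelike tube theorem [11], and Lemma 2 is a form of the Hilbert-Schmidt criterion for Gaussian states [12]. WKB approximations that are uniform down to zero frequency were developed in [13]. The mechanism for massive fields is that behind the irreducibility of light cone algebras in massive theories [14]. What is new, to our knowledge, is the theorem itself and the large multipole behaviour of the geon correlations that underlies the massless case.

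Section 2 states the result, and Section 3 constructs the late-time observables. Section 4 treats a massless field on the $\mathbb{RP}^3$ geon, and Section 5 covers higher dimensions and massive fields. Fixed durations are addressed in Section 6, and Section 7 discusses the limits of the result.

## 2. Geon vacua

Let $n=D-2\ge2$. The exterior metric is

$$ds^2=-\Delta\,dt^2+\frac{dr^2}{\Delta}+r^2d\Omega^2,\qquad \Delta=1-\frac{2M}{r^{n-1}}+\frac{Q^2}{r^{2n-2}},\qquad M>|Q| . \tag{2.1}$$

Here $d\Omega^2$ is an Einstein metric on a compact connected $n$-manifold $Y$, with Ricci tensor $(n-1)\,d\Omega^2$. For $D=4$ we take $Y=S^2$. Outside the horizon $r=r_+$, $\Delta$ increases from $0$ to $1$. The inverse Hawking temperature is $\beta=4\pi/\Delta'(r_+)$.

A geon is the quotient of the Kruskal-type extension by the reflection of the Kruskal space coordinate, composed with a free involutive isometry $P$ of $Y$ [3]. The reflection singles out an exterior time $t_0$.

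Define $x$ by $dx=dr/\Delta$ and $x=r+2M_*\log r+O(1/r)$, where $M_*=M$ for $D=4$ and $M_*=0$ otherwise. Let $\phi$ be a real, minimally coupled scalar field of mass $m\ge0$. Then $\psi=r^{n/2}\phi$ satisfies $\ddot\psi+H^2\psi=0$, where $H\ge0$ acts on $L^2(\mathbb R\times Y,dx\,d\Omega)$. On the eigenspace $E_\nu$ of $-\nabla_Y^2$ with eigenvalue $\nu^2$,

$$H^2=-\partial_x^2+V,\qquad V=\Delta\Big(m^2+\frac{\nu^2}{r^2}\Big)+U,\qquad U=r^{-n/2}\partial_x^2r^{n/2}>0 . \tag{2.2}$$

Since $V$ is positive and decays exponentially as $x\to-\infty$, $H$ has purely absolutely continuous spectrum. Since $H^2\ge U>0$, compactly supported functions lie in the domain of $H^{-1}$.

The HHI vacua are the quasifree states whose symmetrised exterior two-point function is the kernel of

$$\frac1{2H}\Big[\coth(\tfrac12\beta H)\cos H(t-t')+S\,\operatorname{csch}(\tfrac12\beta H)\cos H(t+t'-2t_0)\Big]. \tag{2.3}$$

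For $S=0$ this is the thermal state $\rho_{\rm K}$ of the two-exterior hole. On a geon, $S=\pm P^*$, where $P^*$ is the pull-back and the lower sign describes a twisted field. The second term is then the usual image term [4, 7].

For a real solution $w$ with smooth compactly supported Cauchy data, put

$$\Phi[w]=\int(\dot w\psi-w\dot\psi)\,dx\,d\Omega,\qquad Z=\big(H^{1/2}w+iH^{-1/2}\dot w\big)\big|_{t=0}.$$

The commutator of two such fields is proportional to $\operatorname{Im}\langle Z,Z'\rangle$. By (2.3), the variance of $\Phi[w]$ is

$$\mu(w)=\tfrac12\langle Z,\coth(\tfrac12\beta H)Z\rangle-\tfrac12\operatorname{Re}\langle\bar Z,S\operatorname{csch}(\tfrac12\beta H)\,e^{-2iHt_0}Z\rangle . \tag{2.4}$$

We call the first term $\mu_{\rm K}(w)$. Note that $\mu\le2\mu_{\rm K}$.

A laboratory is a nonempty bounded open set $O\subset\mathbb R\times Y$. Let $\mathfrak A_{T,\tau}$ be the Weyl algebra of fields smeared in $(T,T+\tau)\times O$, where $\tau\le\infty$. Two states are *disjoint* if their GNS representations have no equivalent nonzero subrepresentations.

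**Theorem.** *Let $D\ge4$ and $m\ge0$. Let $O$ be any laboratory, and let $\rho$ and $\rho'$ be two states of the form (2.3), with $S\neq S'$ or with $S=S'\ne0$ and $t_0\ne t_0'$.*

*(a) For every $T$, the restrictions of $\rho$ and $\rho'$ to $\mathfrak A_{T,\infty}$ are disjoint.*

*(b) For every finite $\tau$, $\|\rho-\rho'\|_{\mathfrak A_{T,\tau}}\to0$ as $T\to\infty$.*

Disjoint states are at the maximal distance $2$, and the algebras with finite $\tau$ have dense union in $\mathfrak A_{T,\infty}$. Hence

$$\lim_{T\to\infty}\lim_{\tau\to\infty}\|\rho-\rho'\|_{\mathfrak A_{T,\tau}}=2,\qquad \lim_{\tau\to\infty}\lim_{T\to\infty}\|\rho-\rho'\|_{\mathfrak A_{T,\tau}}=0 . \tag{2.5}$$

The optimal mean error probability for deciding between two states in one run is $\frac12-\frac14\|\rho-\rho'\|$. Thus for every starting time, a long enough finite experiment makes the error as small as desired.

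## 3. Late-time observables

Let $\mathcal K$ be the real Hilbert space obtained by completing the solutions in the norm $\mu_{\rm K}^{1/2}$. Let $\mathcal K_T$ be the closure of the solutions generated by test functions supported in $(T,\infty)\times O$.

Because $\mu\le2\mu_{\rm K}$, convergence of $w$ in $\mathcal K$ implies strong convergence of $e^{i\Phi[w]}$ in the GNS representation of each state (2.3). For $w\in\mathcal K_T$, the operator $e^{i\Phi[w]}$ therefore lies in the von Neumann algebra of the laboratory.

### 3.1 The reach of the laboratory

Fix $z_0\in O$, and let $d$ be the distance in the optical metric $dx^2+(r^2/\Delta)d\Omega^2$. Moving first along $Y$ and then radially shows that $d(z,z_0)\le|x|+c_0$ for a constant $c_0$. Put $T_1=T+c_0$.

**Lemma 1.** *$\mathcal K_T$ contains every solution whose Cauchy data at some time $s$ are supported in $|x|<s-T_1$.*

*Proof.* Take a vector orthogonal to $\mathcal K_T$. Pairing it with the solutions generated by test functions gives a distributional solution $\Theta$ that vanishes on $(T,\infty)\times O$. It suffices to show that $\Theta=0$ for $t>T+d(z,z_0)$, since the solutions in the statement are generated by test functions supported there.

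The metric is analytic, because Einstein metrics are [15]. By Holmgren's theorem [16, Theorem 8.6.5], a solution that vanishes on one side of a timelike hypersurface also vanishes near it.

Suppose that $\Theta=0$ for $t>s$ in a ball of radius $\delta$, and let $\varrho$ be the distance from its centre. Let $b(t)\ge0$ be a bump function supported in $t>s$, with $|b'|<1$ and with $\delta+b$ below the injectivity radius. The hypersurfaces $\varrho=\delta/2+\lambda b(t)$, $0\le\lambda\le1$, are timelike and differ only in a compact set. Increasing $\lambda$ shows that $\Theta$ vanishes inside all of them.

Hence $\Theta=0$ for $t>s+\varrho$ in a ball whose size depends only on the injectivity radius. Iterating along a shortest path from $z_0$ to $z$ proves the claim. ∎

### 3.2 A test

**Lemma 2.** *Let $w_1,w_2,\ldots$ be orthonormal in $\mathcal K_T$, and suppose that the fields $X_j=\Phi[w_j]$ commute. Let $C$ and $C'$ be their covariance matrices in $\rho$ and $\rho'$. If $\sum_{ij}(C_{ij}-C'_{ij})^2=\infty$, then $\rho$ and $\rho'$ are disjoint on $\mathfrak A_{T,\infty}$.*

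*Proof.* Keep the first $J$ fields, put $N=C-C'$, and let $\|\cdot\|_2$ be the Hilbert-Schmidt norm. Define

$$\Xi_J=\frac{X^{\mathsf T}NX-\operatorname{tr}NC'}{\|N\|_2^2}.$$

Work in the direct sum of the two GNS representations of the whole exterior algebra. In a vector obtained by applying a Weyl operator to either vacuum, the $X_j$ are jointly Gaussian. Their covariance is $C$ or $C'$, both bounded by $2$. Their means $c_j$ are square summable, by Bessel's inequality.

The mean of $\Xi_J$ is $1+c^{\mathsf T}Nc/\|N\|_2^2$ in the first summand and $c^{\mathsf T}Nc/\|N\|_2^2$ in the second. Its variance is at most $8(1+|c|^2)/\|N\|_2^2$.

These vectors are total, and $\|N\|_2\to\infty$ as $J\to\infty$. By Chebyshev's inequality, the projection onto $\Xi_J>\frac12$ converges strongly to $1\oplus0$. So $1\oplus0$ lies in the von Neumann algebra generated by $\mathfrak A_{T,\infty}$, which gives disjointness. ∎

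In the vacua themselves $c=0$, and the test $\Xi_J>\frac12$ errs with probability at most $32/\|N\|_2^2$.

### 3.3 Outgoing packets

Fix $\nu$, and let $k=\sqrt{\omega^2-m^2}$. The radial equation $H^2f=\omega^2f$ has solutions

$$f_\omega\sim e^{ikr}r^{iM_*(2\omega^2-m^2)/k}\quad(r\to\infty),\qquad h_\omega\sim e^{-i\omega x}\quad(x\to-\infty).$$

For $\omega>m$, define the reflection coefficient $R(\omega)$ by requiring

$$\psi_\omega=(\omega/k)^{1/2}(\bar f_\omega+Rf_\omega)$$

to be proportional to $h_\omega$. Flux conservation gives $|R|\le1$. The conjugates $\bar\psi_\omega$ are the modes that escape to infinity at late times. We put

$$\Psi_a=\frac1{\sqrt{2\pi}}\int_m^\infty a(\omega)\,\bar\psi_\omega\,d\omega .$$

By the standard eigenfunction expansion, $a\mapsto\Psi_a$ is an isometry that takes multiplication by $\omega$ to $H$. The component of $\psi_\omega$ along $\bar\psi_\omega$ is $R$, so that $\langle\bar\Psi_a,\Psi_{a'}\rangle=\int aa'\bar R\,d\omega$.

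Let $\chi$ be the real radial solution with $H\chi+i\dot\chi=e^{-iHt}\Psi_a$. For real $e\in E_\nu$, define $w(a,e)=\dot\chi\,e$, for which $Z=-iH^{1/2}\Psi_a\,e$. Write

$$g(\omega)=\omega\operatorname{csch}(\tfrac12\beta\omega).$$

By (2.4), the covariance of $\Phi[w(a,e)]$ and $\Phi[w(a,e')]$ is $\sigma^2\langle e,e'\rangle+B_\nu(t_0)\langle e,Se'\rangle$, where

$$\sigma^2=\frac12\int|a|^2\omega\coth(\tfrac12\beta\omega)\,d\omega,\qquad B_\nu(t_0)=\frac12\operatorname{Re}\int a^2g\,\bar R\,e^{-2i\omega t_0}\,d\omega . \tag{3.1}$$

Two packets commute and are orthogonal in $\mathcal K$ if their angular factors are orthogonal, or if their amplitudes have disjoint supports.

For any finite-energy $\chi$ and unit $e$, the norm of $\dot\chi e$ in $\mathcal K$ is at most a constant times $\|\Psi\|+\|H\Psi\|$, where $\Psi=H\chi+i\dot\chi$. To approximate packets it is thus enough to approximate $\Psi$ in the graph norm of $H$.

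**Lemma 3.** *The packet $w(a,e)$ lies in $\mathcal K_T$ in each of the following cases.*

*(i) $m=0$ and $a=2i\hat G$, where $G\in C_c^\infty(T_1,\infty)$ is real and $\hat G(\omega)=(2\pi)^{-1/2}\int G(u)e^{i\omega u}du$.*

*(ii) $m>0$ and $a\in C_c^\infty(m,\infty)$.*

*Proof.* (i) Suppose first that $G=F'$ with $F\in C_c^\infty(T_1,\infty)$. Let $\chi_s$ be the solution that has the Cauchy data of $F(t-x)$ at $t=s$. For large $s$, Lemma 1 gives $\dot\chi_se\in\mathcal K_T$.

The vector $\Psi_s=(H\chi_s+i\dot\chi_s)|_{t=0}$ satisfies $\partial_s\Psi_s=ie^{iHs}[VF(s-\cdot)]$. This is $O(s^{-2})$ in the graph norm, so $\Psi_s$ converges. The coefficient of $\Psi_s$ along $\bar\psi_\omega$ is

$$\frac{e^{i\omega s}}{\sqrt{2\pi}}\int\psi_\omega(x)\,(\omega F+iF')(s-x)\,dx\;\longrightarrow\;2\omega\hat F(\omega)=a(\omega).$$

Also $\|\Psi_s\|^2\to2\|F'\|^2=\|a\|^2$, so the limit has no other component and equals $\Psi_a$.

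For general $G$, subtract $\lambda^{-1}G_1(u/\lambda)$, where $G_1\in C_c^\infty(1,2)$ has the same integral as $G$. The difference is of the previous form for large $\lambda$, and the subtracted term tends to zero in the Sobolev space $H^1$.

(ii) The radial equation has coefficients rational in $r$, with a regular singular point at the horizon and an irregular singular point of rank one at infinity. Thus $h_\omega$ and $f_\omega$ are analytic in $\omega$ near the support of $a$, and their asymptotics may be differentiated in $\omega$ [17, chapters 5 and 7].

Choose $\delta>0$ such that $2\delta<k/\omega<1-2\delta$ on this support. The phases in $e^{-i\omega t}\bar\psi_\omega$ are $\pm kr-\omega t$ at large $r$, up to logarithms, and $\omega(x-t)$ near the horizon. For large $t$ they are non-stationary outside $\delta t<x<(1-\delta)t$. Integration by parts shows that $\chi$ and its derivatives are there $O((t+|x|)^{-j})$ for every $j$.

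Cutting off the data at time $s$ just outside this interval therefore changes $\Psi$ by an amount that tends to zero in the graph norm as $s\to\infty$. Lemma 1 applies to the cut-off data. ∎

## 4. Showcase example: the $\mathbb{RP}^3$ geon

In this section $m=0$. By (3.1), we need the reflection coefficient at large $\nu$, uniformly down to zero frequency. We obtain it for all $D$, for use also in Section 5.

### 4.1 Reflection at large angular momentum

**Lemma 4.** *There is a real constant $b$ such that, as $\nu\to\infty$,*

$$\int_0^\infty g(\omega)\,\Big|R(\omega)+i\,e^{-i\pi\nu+ib\omega-4iM_*\omega\log(\nu/\omega)}\Big|\,d\omega=O(1/\nu). \tag{4.1}$$

*Proof.* Since $|R|\le1$ and $g$ decays exponentially, we may assume $\omega\le\sqrt\nu$.

*The turning point.* Put $\epsilon=\omega/\nu$ and $y=\epsilon r$. For a radial solution $\psi$, the function $v=\Delta^{1/2}\psi$ satisfies

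$$v_{yy}=\big(\nu^2q+y^{-2}q_1\big)v,\qquad q=\frac{\Delta y^{-2}-1}{\Delta^2}.$$

Here $\Delta$ is a polynomial in $\epsilon/y$, and $q_1$ is a function of $\epsilon/y$ that is analytic near zero. On $y\ge\frac12$ and for small $\epsilon$, $q$ has a single simple zero $y_\epsilon=1+O(\epsilon)$. Let $\ell(y)=\int_{y_\epsilon}^y|q|^{1/2}dy$.

Olver's theorem [17, chapter 11, Theorem 3.1] gives the two Airy approximations and their first derivatives, with errors $O(1/\nu)$ relative to the Airy envelopes, provided that

$$|q|^{-1/4}\big(|q|^{-1/4}\big)_{yy}-y^{-2}q_1|q|^{-1/2}-\tfrac5{36}|q|^{1/2}\ell^{-2}$$

has bounded $L^1$ norm. This expression is $O(|y-y_\epsilon|^{-1/2})$ near $y_\epsilon$ and $O(y^{-2})$ at infinity. Both bounds are uniform for small $\epsilon$, because $q$ and $q_1$ are jointly analytic in $\epsilon$ and $1/y$.

We obtain real solutions $\psi_A$ and $\psi_B$. At infinity,

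$$\psi_A=\cos(\omega x+\vartheta-\tfrac\pi4)+O(1/\nu),\qquad\vartheta=\lim_{y\to\infty}(\nu\ell-\omega x),$$

and $\psi_B$ is bounded. At the point $x_2$ where $y=\frac12$, with primes denoting $\partial_x$,

$$\psi_A\asymp\psi_A'/\omega\asymp e^{-c\nu},\qquad\psi_B\asymp-\psi_B'/\omega\asymp e^{c\nu}.$$

All four quantities are positive, and $c=|\ell(\frac12)|$ is bounded away from zero.

*The barrier.* Fix $x_1$ with $\Delta(x_1)\ge\frac12$. For large $\nu$ we have $x_1<x_2$ and $V>\omega^2$ on $[x_1,x_2]$. Let $\psi_D$ be a real solution with $\psi_D(x_1)=0$ and $\psi_D'(x_1)>0$. It is positive, increasing and convex on $(x_1,x_2]$.

Positivity of $\psi_D(x_2)$ and $\psi_D'(x_2)$ forces its $\psi_A$ coefficient to be positive. Normalising this coefficient to one, the same two inequalities give

$$\psi_D=\psi_A+O(e^{-2c\nu})\psi_B .$$

Convexity then gives $\psi_D'(x_1)\le\psi_D'(x_2)\le C\omega e^{-c\nu}$. Evaluating the Wronskian of $\psi_\omega$ and $\psi_D$ at $x_1$ and at infinity, we find

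$$|R+ie^{2i\vartheta}|\le C/\nu+Ce^{-c\nu}|\psi_\omega(x_1)| . \tag{4.2}$$

For $a$ supported in $(0,\Lambda)$, the inequality $V\ge0$ gives $|\Psi_a(x_1)|^2\le\|\Psi_a\|\|\Psi_a'\|\le\Lambda\|a\|^2$. Hence $\int_0^\Lambda|\psi_\omega(x_1)|^2d\omega\le2\pi\Lambda$. The last term of (4.2) thus makes an exponentially small contribution to (4.1).

*The phase.* Since $|q|^{1/2}=1+2M_*\epsilon/y+O(y^{-2})$, the limit

$$j(\epsilon)=\lim_{y\to\infty}\big(\ell-y-2M_*\epsilon\log y\big)$$

exists. The substitution $y=y_\epsilon y'$ shows that it is smooth in $\epsilon$, and an elementary integral gives $j(0)=-\pi/2$. Using $x=r+2M_*\log r+o(1)$,

$$2\vartheta=2\nu j(\epsilon)+4M_*\omega\log\epsilon=-\pi\nu+b\omega-4M_*\omega\log(\nu/\omega)+O(\omega^2/\nu),$$

where $b=2j'(0)$. Inserting this in (4.2) proves (4.1). ∎

For $a=2i\hat G$, equations (3.1) and (4.1) give

$$B_\nu(t_0)=-\frac1\pi\iint G(u)G(u')\operatorname{Re}\Big[ie^{i\pi\nu}I\big(u+u'-2t_0-b+4M_*\log\nu\big)\Big]du\,du'+O(1/\nu), \tag{4.3}$$

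where

$$I(s)=\int_0^\infty e^{i\omega s}\,\omega^{-4iM_*\omega}\,g(\omega)\,d\omega .$$

The error term depends on $G$ only through $\|G\|_{L^1}$, and $\sigma$ is independent of $\nu$.

Use an orthonormal basis of each $E_\nu$ in Lemma 2. The difference of covariances is then block diagonal, so part (a) follows once we find a $G$ for which

$$\sum_\nu\big\|\big(B_\nu(t_0)S-B_\nu(t_0')S'\big)|_{E_\nu}\big\|_2^2=\infty . \tag{4.4}$$

If one of the states is $\rho_{\rm K}$, we may set $t_0=t_0'$. There are hence two cases:

1. $t_0=t_0'$ and $S\ne S'$.
2. $t_0\ne t_0'$, and both $S$ and $S'$ are unitary. Each block then has norm at least $\big||B_\nu(t_0)|-|B_\nu(t_0')|\big|$.

### 4.2 Correlations in four dimensions

Now let $D=4$, so that $P$ is the antipodal map. Then $\nu^2=l(l+1)$, $\dim E_\nu=2l+1$, $P^*=(-1)^l$ on $E_\nu$, and

$$ie^{i\pi\nu}=(-1)^{l+1}+O(1/l).$$

Deform the contour in $I(s)$ to run from $0$ to $i\pi/\beta$ and then horizontally. No poles of $g$ are crossed. In this strip $\omega^{-4iM\omega}$ grows only polynomially, while $g$ decays exponentially. Therefore

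$$\operatorname{Re}I(s)=-\int_0^{\pi/\beta}e^{-sy}\,y^{4My}\sin(2\pi My)\,\frac{y}{\sin(\beta y/2)}\,dy+O(e^{-\pi s/\beta}),$$

and this formula may be differentiated in $s$. As $s\to\infty$,

$$\operatorname{Re}I(s)\sim-\frac{4\pi M}{\beta s^2},\qquad\operatorname{Re}I'(s)\sim\frac{8\pi M}{\beta s^3}. \tag{4.5}$$

Take $G(u)=G_0(u-T_1)$, where $G_0\ge0$ is a fixed bump function in $(0,1)$ with unit integral. Put $s_l=2(T-t_0)+4M\log l$. Then

$$(-1)^lB_\nu(t_0)=-\frac{4M}{\beta s_l^2}\big(1+o(1)\big)+O(1/l), \tag{4.6}$$

where the $o(1)$ term vanishes as $s_l\to\infty$ and the last term is uniform in $T$. For $Q=0$ the coefficient $4M/\beta$ equals $1/(2\pi)$.

In case 1, each diagonal entry of the $l$th block has magnitude at least a constant times $(\log l)^{-2}$, for large $l$. In case 2, the second relation in (4.5) gives a lower bound of order $(\log l)^{-3}$. Since $\sum_l(2l+1)(\log l)^{-6}$ diverges, (4.4) holds. This proves part (a) for $D=4$ and $m=0$. The same commuting family of observables works for every pair of states.

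The number of multipoles needed is only polynomial in the starting time. To test a geon against Kruskal at $T\ge t_0$, use the multipoles $L\le l\le2L$. If $L\ge C_1s_L^2$ with $C_1$ large, the first term of (4.6) dominates and $\|N\|_2^2\ge cL^2/s_L^4$. By the remark after Lemma 2,

$$\text{error probability}\le C\,\frac{\big(2(T-t_0)+4M\log L\big)^4}{L^2} \tag{4.7}$$

for large $L$, with $C$ independent of $T$ and $L$. In the remaining range $L<C_1s_L^2$, this bound is trivial once $C$ is large enough.

The origin of (4.6) is the Newtonian tail of the potential. The phase $4M\omega\log\nu$ advances the high multipoles to earlier retarded times, but only logarithmically. The non-analytic phase $4M\omega\log\omega$ leaves a power-law tail behind them, and the $2l+1$ copies of each tail add up to a decisive signal.

## 5. Other geons

### 5.1 Higher dimensions

Let $D\ge5$ and $m=0$, so that $M_*=0$.

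In case 1, there is a small ball in $Y$ such that $\|(S-S')e\|\ge\|e\|$ for every $e$ supported in it. This is clear if one operator is zero or if $S=-S'$. If $P\ne P'$, choose a ball whose images under $P$ and $P'$ are disjoint. Thus $S-S'$ is not compact, and its restrictions to $E_\nu$ have norms bounded away from zero along a sequence $\nu\to\infty$. In case 2, take any sequence $\nu\to\infty$.

Pass to a subsequence on which $ie^{i\pi\nu}\to e^{i\gamma}$. By (4.3),

$$B_\nu(t_0)\to-\frac1\pi\iint G(u)G(u')\,K(u+u'-2t_0-b)\,du\,du',\qquad K(s)=\operatorname{Re}\big[e^{i\gamma}I(s)\big].$$

The function $K$ is real analytic and tends to zero at infinity. It is not identically zero, since its Fourier transform has modulus proportional to $g(|\omega|)$. It therefore cannot vanish on a half-line, and $|K|$ cannot be periodic on a half-line.

So there is an $s>2T_1$ such that $K(s-2t_0-b)\ne0$ in case 1, and such that

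$$|K(s-2t_0-b)|\ne|K(s-2t_0'-b)|$$

in case 2. Choose $G\ge0$ concentrated near $s/2$. Infinitely many terms of (4.4) are then bounded away from zero, which proves part (a).

As an example, take $D=6$ and $Y=S^2\times S^2$. If $P$ is the antipodal map on one factor, the geon is orientable. If it is the antipodal map on both factors, the geon is not. The exteriors are identical, yet an arbitrarily late observer can decide whether the spacetime is orientable.

### 5.2 Massive fields

Let $m>0$ and $D\ge4$. Here a single angular mode suffices.

We first show that $R$ has only isolated zeros. For $\omega>m$, $R(\omega)=0$ precisely when the Wronskian of $h_{-\omega}=\bar h_\omega$ and $f_\omega$ vanishes. This Wronskian continues analytically through the first quadrant to $0<\omega<m$. There $f_\omega$ is real and $h_{-\omega}$ carries nonzero flux, so the Wronskian is nonzero. It is hence not identically zero.

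Since the states differ, there is a $\nu$ for which $e^{-2i\omega t_0}S-e^{-2i\omega t_0'}S'$ does not vanish on $E_\nu$ identically in $\omega$. Its real and imaginary parts are real symmetric matrices. We can therefore choose a real unit vector $e\in E_\nu$ and a frequency $\omega_*>m$ such that

$$z=\bar R(\omega_*)\,\big\langle e,\big(e^{-2i\omega_*t_0}S-e^{-2i\omega_*t_0'}S'\big)e\big\rangle\ne0 .$$

Let $a_j$ be real bump functions with disjoint supports shrinking to $\omega_*$, all multiplied by a phase $e^{i\theta}$ with $e^{2i\theta}z=|z|$. Normalise them to $\sigma=1$. The packets $w(a_j,e)$ commute, are orthonormal, and lie in $\mathcal K_T$ by Lemma 3. By (3.1),

$$C_{jj}-C'_{jj}\to|z|\operatorname{sech}(\tfrac12\beta\omega_*)>0 .$$

Lemma 2 applies, and the proof of part (a) is complete.

## 6. Experiments of fixed duration

For part (b) it suffices to compare a geon state $\rho$ with $\rho_{\rm K}$. Translating the experiment is the same as translating $t_0$. We thus fix a bounded spacetime region, with closed solution space $\mathcal K_0\subset\mathcal K$, and let $t_0\to-\infty$.

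On $\mathcal K_0$, write $\mu-\mu_{\rm K}=\mu_{\rm K}(\cdot,N\cdot)$. By (2.4),

$$N=-\Gamma^*W\Gamma,\qquad\Gamma w=\big(\tfrac12\operatorname{csch}\tfrac12\beta H\big)^{1/2}Z .$$

Here $W$ is $Se^{-2iHt_0}$ followed by complex conjugation, and all operators are regarded as real-linear. We have $\|W\|\le1$, and $W\to0$ weakly because the spectrum of $H$ is absolutely continuous.

*The operator $\Gamma$ is Hilbert-Schmidt.* The data $(w,\dot w)$ at $t=0$ are supported in a fixed compact set. Let $\theta$ be a cutoff function equal to one on this set. We have

$$\mu_{\rm K}(w)\ge\beta^{-1}\big(\|w\|^2+\|H^{-1}\dot w\|^2\big),\qquad 2\|\Gamma w\|^2=\|g(H)^{1/2}w\|^2+\|g(H)^{1/2}H^{-1}\dot w\|^2 .$$

Taking adjoints, it suffices to show that $\theta g(H)^{1/2}$ and $H\theta H^{-1}g(H)^{1/2}$ are Hilbert-Schmidt.

Let $v$ be either $g(H)^{1/2}f$ or $H^{-1}g(H)^{1/2}f$, with $f$ in the domain of $H^{-1}$. Then $\|H^jv\|\le C_j\|f\|$ for $j\ge1$, and $\|U^{1/2}v\|\le\|Hv\|$ bounds $v$ locally in $L^2$. Elliptic regularity bounds $\theta v$ in every Sobolev norm by a constant times $\|f\|$. On a compact set, the embedding of a sufficiently high Sobolev space into the first one is Hilbert-Schmidt, which proves the claim.

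Approximating $\Gamma$ by operators of finite rank now shows that the trace norm $\|N\|_1$ tends to zero.

*From covariances to states.* Let $\rho_\mu$ be a quasifree state with covariance $\mu$. Shifting the mean of $\Phi[w]$ by $\mu(\zeta,w)$ gives a coherent vector of amplitude $\frac12\mu(\zeta)^{1/2}$ in its Fock representation. This changes the state in norm by at most $\mu(\zeta)^{1/2}$.

Let $N_+$ be a positive form that is trace class relative to $\mu$. The state $\rho_{\mu+N_+}$ is the average of the shifted states over a Gaussian vector $\zeta$ with covariance $N_+$. Hence

$$\|\rho_{\mu+N_+}-\rho_\mu\|\le(\operatorname{tr}_\mu N_+)^{1/2}.$$

Split $N=N_+-N_-$ into its positive and negative parts, so that $\mu_{\rm K}+N_+=\mu+N_-$ as forms. Once $\|N\|\le\frac12$, we have $\mu\ge\frac12\mu_{\rm K}$ on $\mathcal K_0$. The triangle inequality then gives

$$\|\rho-\rho_{\rm K}\|\le(\operatorname{tr}N_+)^{1/2}+(2\operatorname{tr}N_-)^{1/2}\le(3\|N\|_1)^{1/2}\to0 .$$

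This proves part (b). ∎

## 7. Concluding remarks: when is a geon thermal?

A geon is thermal for all late experiments of a given duration, uniformly in what they measure. For an observer with unlimited time it never becomes thermal, and the quotient map remains recoverable after any delay. The proof of Lemma 2 shows that this persists when the vacua are replaced by any states in their Fock spaces.

The result concerns ideal measurements of a test field. Unique continuation gives no useful bound on the duration or precision needed in a small laboratory, and (4.7) counts only multipoles. In the massless case the information is carried by high multipoles of the heat bath, which turn around far from the hole. The asymptotically flat infinity is thus essential to our argument, and we make no claim about anti-de Sitter geons.

It would be interesting to know whether the same dichotomy holds for the spin structure and the charge conjugation discussed in [6]. These require the Dirac field and the charged scalar field, which we have not treated.
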